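# Toda Gravities of Higher Rank and Elementary Canonical Transformations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that the open quantum Toda model of every simple Lie algebra other than $E_6$, $E_7$ and $E_8$ is turned into a free model by a finite product of point, similarity and Fourier transformations, with the number of variables fixed throughout. Such products were known for $A_1$ and $A_2$. The construction also covers the hyperbolic Sutherland models of types $A$ and $BC$ at arbitrary couplings.

---

In the minisuperspace limit, the anomalous modes of non-critical $W$ gravity move under an open Toda Hamiltonian
$$H=-\tfrac12\nabla^2+\sum_\alpha e^{\alpha\cdot q},\tag{1}$$
where $\alpha$ runs over the simple roots of a simple Lie algebra $\mathfrak g$ of rank $r$. Stelle [1], drawing on work with Anderson, Nilsson and Pope [2], solved the cases $A_1$ and $A_2$ by turning $H$ into a free Hamiltonian in finitely many elementary steps. Anderson had proposed the existence of such a finite product as a definition of quantum integrability [3]. He later wrote down the classical transformation for $A_n$ and left its factorization open [4]. We know of no factorization beyond $A_2$. In this article we shall construct one for all the classical algebras, for $G_2$ and for $F_4$.

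Much else has been learned about these models. Their wavefunctions have recursive integral representations for $A_n$ [5], for the other classical algebras [6] and for $BC_n$ [7], and the resulting transform for $A_n$ is unitary [8]. These recursions add particles one at a time, so they are not products of transformations of a fixed set of variables. An algebraic isomorphism with a Weyl quotient of the free theory is known for all $\mathfrak g$ [9], but it comes without a factorization. The usual relation between the Sutherland and Toda models is a limiting one [10], whereas the relation found below is exact at finite coupling.

### *Elementary Transformations and Conserved Charges*

We work in the skew field of fractions of the differential operators with rational coefficients in $r$ complex variables $x_j$. The elementary transformations are those of Ref. [3], restricted to rational data:

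- **[P]** A *point transformation* is a rational substitution $x=\varphi(x')$ whose Jacobian is not identically zero.
- **[S]** A *similarity transformation* is conjugation by $e^{f}f_1^{c_1}\cdots f_s^{c_s}$, with $f,f_j$ rational and $c_j$ constant.
- **[I]** An *interchange* is the Fourier–Laplace transformation $x_j\mapsto\partial_j$, $\partial_j\mapsto-x_j$ in one variable, or its inverse.

All of these are automorphisms, except for point transformations of degree greater than one. Those are embeddings, and they produce the branch structure noted in [1]. For (1), the $x_j$ are exponentials of linear functions of $q$. In the $D_n$ case we use $e^{q_1},\dots,e^{q_{n-1}},\cosh q_n$ instead. Constant shifts of $q$ are point transformations, so the coefficients in (1) may be changed at will.

For each Weyl-invariant polynomial $f$ there is a conserved charge $I_f$. It is polynomial in $\nabla$ and the $e^{\alpha\cdot q}$, and it reduces to $f(\nabla)$ when the exponentials are set to zero [11].

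We shall need the fact that a charge is fixed by this limit. Order the exponents $\lambda$ by a generic linear form that is positive on the simple roots. Any element of the skew field then has an expansion $\sum e^{\lambda\cdot q}f_\lambda(\nabla)$ in increasing exponents, with $f_\lambda$ rational. Since
$$[\tfrac12\nabla^2,e^{\lambda\cdot q}f_\lambda]=e^{\lambda\cdot q}(\lambda\cdot\nabla+\tfrac12\lambda^2)f_\lambda,\tag{2}$$
the lowest term of a nonzero operator commuting with $H$ has $\lambda=0$. We call this term its *limit*. Two charges with the same limit are therefore equal. The argument applies equally to the free Hamiltonian and to the Sutherland Hamiltonians
$$H_A=-\tfrac12\nabla^2+\frac{k(k+1)}4\sum_{i<j}\frac1{\sinh^2\frac12(q_i-q_j)},\tag{3}$$
$$H_{BC}=-\tfrac12\nabla^2+\frac{k(k+1)}4\sum_{i<j,\,\pm}\frac1{\sinh^2\frac12(q_i\pm q_j)}+\frac18\sum_i\left(\frac{g_1^2-\frac14}{\sinh^2\frac12q_i}-\frac{g_2^2-\frac14}{\cosh^2\frac12q_i}\right).\tag{4}$$

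Our result is the following.

> *Let $\mathfrak g$ be simple and not of type $E$. There is a finite product $C$ of elementary transformations in $r$ variables such that*
> $$CHC^{-1}=-\tfrac12\nabla^2,\qquad CI_fC^{-1}=f(\nabla)\tag{5}$$
> *for every Weyl-invariant polynomial $f$. For $D_n$, $f$ is taken even in its last argument, so that the Pfaffian charge enters through its square. Moreover, for all complex $k,g_1,g_2$, such products take the $A_{n-1}$ and $B_n$ Toda charges to the charges of (3) and (4), respectively, with the same limits.*

The numbers of interchanges used are:

| $A_{n-1}$ | $B_n$ | $C_n$ | $D_n$ | $G_2$ | $F_4$ |
|---|---|---|---|---|---|
| $\frac12n(n-1)$ | $n(n+1)$ | $n^2$ | $n(n+1)$ | $6$ | $32$ |

### *Gauge Slices and the Interchange Step*

We shall obtain the Toda and Sutherland models as two reductions of free motion on a group, and join them through a sequence of intermediate reductions.

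Let $X$ be a complex special or general linear group, and let $z$ be a Casimir operator. Let an algebraic group $S$ act on $X$ by left and right multiplications, and let $\chi$ be a character of its Lie algebra. We impose, locally,
$$F(s\cdot g)=e^\chi(s)F(g).\tag{6}$$
In all our cases, $e^\chi$ is a product of powers of determinants and the exponential of a sum of matrix entries.

A *slice* is a family $\sigma(x)$, with $x$ in a Zariski-open subset $\Sigma$ of an affine space, such that $S\times\Sigma\to X$ is an isomorphism onto an open set. By Zariski's main theorem, it suffices to check that this map is injective and that the dimensions agree. A solution of (6) may be specified freely on a slice, so $z$ reduces to a differential operator in $x$ with rational coefficients.

Any other slice can be written as $\sigma'(x')=s(x')\cdot\sigma(\varphi(x'))$, with $s$ and $\varphi$ rational. Then
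$$F(\sigma'(x'))=e^\chi(s(x'))\,F(\sigma(\varphi(x'))).\tag{7}$$
Thus *a change of slice is a point transformation followed by a similarity transformation.* The same holds for any rational family $\sigma'$ of the same dimension whose orbits are dense, although $\varphi$ may then have degree greater than one.

Interchanges arise when the group itself is changed. Suppose that a group $R$, with character $\chi$, has a slice $\sigma$. Suppose also that there is a split surjection $\gamma\mapsto(\Lambda,b)$ from $R$ to the group of affine maps $v\mapsto\Lambda v+b$ of a vector space $V$. Let $\eta_0$ be the last coordinate function on $V$, and define two subgroups with characters by
$$S^+=\{b=0\},\quad\chi^+=\chi;\qquad S^-=\{\eta_0\Lambda=\eta_0\},\quad\chi^-=\chi+\operatorname{tr}\Lambda+\eta_0b.\tag{8}$$
The corresponding solutions of (6) are
$$\begin{aligned}F^+(\gamma\cdot\sigma(x))&=e^\chi(\gamma)\,f(v,x),&v&=-\Lambda^{-1}b,\\F^-(\gamma\cdot\sigma(x))&=e^\chi(\gamma)\det\Lambda\;e^{\eta_0b}\,\hat f(\eta,x),&\eta&=\eta_0\Lambda.\end{aligned}\tag{9}$$
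We get a slice for $S^+$ by taking $\gamma$ to be a translation. We get one for $S^-$ by taking $b=0$ and letting $\Lambda$ differ from the identity only in its last row. Up to similarity factors, $f$ and $\hat f$ are the restrictions of $F^\pm$ to these slices.

Since $z$ commutes with $R$, on $R\times\Sigma$ it is a polynomial in the left-invariant vector fields of $R$, with coefficients that are differential operators in $x$. By (9), the vector field with image $(\Lambda,b)$ in the affine Lie algebra acts on $f$ and on $\hat f$ as
$$\chi-(\Lambda v+b)\cdot\partial_v\qquad\text{and}\qquad\chi+\operatorname{tr}\Lambda+\eta b+(\eta\Lambda)\cdot\partial_\eta .\tag{10}$$
The substitution $v\mapsto\partial_\eta$, $\partial_v\mapsto-\eta$ takes the first operator into the second, with the trace arising from reordering. Hence *the reductions of $z$ by $S^+$ and by $S^-$ differ by $\dim V$ interchanges*, apart from similarity factors.

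This step is a differential-operator form of the "unfolding" used for automorphic forms, which Sakellaridis and Venkatesh interpreted as a Fourier transformation [12]. Its descent to the quotient for $SL_2$ is a transfer operator in the sense of [13]. We borrow our two chains of subgroups from the Rankin–Selberg [14] and Bump–Friedberg [15] integrals. The main task is to show that every member of each chain has a slice.

### *The A Series*

Take $X=SL_n$. For $0\le m<n$ put $d=n-m$, and let $Q_m$ consist of the matrices
$$p=\begin{pmatrix}A&B\\0&u\end{pmatrix},\qquad A\in GL_m,\quad u\ \text{upper unitriangular}.\tag{11}$$
Let $R_m$ be the group of pairs $(p,p')$ in $Q_m\times Q_m$ with the same block $A$, acting by $g\mapsto pgp'^{-1}$. Its dimension is $n^2-d$.

Write $J_d$ for the $d\times d$ matrix with ones on the antidiagonal. We claim that a slice is given by
$$\sigma(a)=\begin{pmatrix}0&aJ_d\\1_m&0\end{pmatrix},\qquad a\ \text{diagonal},\quad\det\sigma(a)=1.\tag{12}$$
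The dimensions agree. To check injectivity, suppose that $p\sigma(a)=\sigma(a')p'$. In blocks of sizes $d$ and $m$ this reads
$$p=\begin{pmatrix}a'J_du'J_da^{-1}&0\\B'J_da^{-1}&A\end{pmatrix}.\tag{13}$$
Comparison with (11) gives $p_{i+d,j+d}=p_{ij}$ for $i,j\le m$. If $j>i$, lower both indices in steps of $d$ until $i\le d$; then (13) gives $p_{ij}=0$. If $j\le i$, raise them until $i>m$; then (11) gives $p_{ij}=\delta_{ij}$. So $p=1$, and (13) forces $a'=a$ and $p'=1$.

Now apply (8) with $V=\mathbb C^m$, $\Lambda=A$, and $b$ the first column of $B-B'$. The groups $S_m^-$ and $S_{m-1}^+$ coincide, where $S_0^+$ means $R_0$. Indeed, each consists of the pairs in $R_m$ whose block $A$ has last row $(0,\dots,0,1)$. Their characters coincide as well if we choose
$$\chi_m=(n-1-m-k)\operatorname{tr}A+\sum_{i>m}(p_{i,i+1}-p'_{i,i+1}).\tag{14}$$
We may therefore pass from $S_0^+$ to $S_{n-1}^+$ by repeating two steps for $m=1,\dots,n-1$:

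- **[A1]** Change from the slice for $S_{m-1}^+$ to the slice for $S_m^-$.
- **[A2]** Make $m$ interchanges, arriving at $S_m^+$.

The functions in [A1] are found by linear algebra. The conditions on $p$ for $pg=\sigma(a)p'$ are linear in its entries, so Cramer's rule applies.

It remains to identify the two ends. Let $E_{ij}$ be the left-invariant vector fields, with $F$ extended to $GL_n$ by scale invariance. Put $\rho_i=\frac12(n+1)-i$. The quadratic Casimir operator is
$$\Omega=\sum_{i,j}E_{ij}E_{ji}=\sum_i(E_{ii}-\rho_i)^2-\rho^2+2\sum_{i<j}E_{ij}E_{ji}.\tag{15}$$

At $m=0$ the slice is $tJ_n$ with $t$ diagonal, and $k$ has dropped out of (14). Apply (15) to $F(gJ_n)$ at $g=t$. The constraints replace $E_{ij}E_{ji}$ by $\delta_{j,i+1}\,t_i/t_j$. Set $t_i/t_{i+1}=-e^{q_i-q_{i+1}}$ and extract a factor $e^{\rho\cdot q}$ from $F$. Then $-\frac12(\Omega+\rho^2)$ becomes the Toda Hamiltonian (1).

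At the other end, $S_{n-1}^+$ is the stabilizer of the covector $\xi^0=(0,\dots,0,1)$, acting by conjugation. This is the reduction of Etingof, Frenkel and Kirillov [16]. Put
$$\tilde F(g,\xi^0h)=(\det h)^kF(hgh^{-1}).$$
Conjugation by $E_{ij}$ acts on $\tilde F$ as $\xi_i\partial/\partial\xi_j-k\delta_{ij}$. At a diagonal matrix $g=e^q$ we must therefore have $\tilde F=(\xi_1\cdots\xi_n)^kf(q)$.

At this point, with $q_{ij}=q_i-q_j$, the generator of conjugation is $(e^{-q_{ij}}-1)E_{ij}$. Applying the constraint twice gives
$$E_{ij}E_{ji}+E_{ji}E_{ij}=\coth\tfrac12q_{ij}\,(\partial_i-\partial_j)-\frac{k(k+1)}{2\sinh^2\frac12q_{ij}}.\tag{16}$$

Up to a constant, $f(q)=F(h_0e^qh_0^{-1})$, where $\xi^0h_0=(1,\dots,1)$. A generic matrix and covector can be brought to the form $e^q$, $(1,\dots,1)$, uniquely up to the order of the eigenvalues. So this family has dense orbits, and two further steps complete the transformation:

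- **[A3]** Pass to the variables $e^{q_i}$ by (7). This point transformation has degree $n!$.
- **[A4]** Multiply $f$ by $\prod_{i<j}\sinh\frac12q_{ij}$.

The last step removes the first-order terms in (16), and $-\frac12(\Omega+\rho^2)$ becomes $H_A$. For $k=0$ this is the free Hamiltonian.

As an example, for $n=2$ the two slices are
$$\begin{pmatrix}0&-\eta\\1/\eta&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-v&-1\\1&0\end{pmatrix}.$$
The Toda potential is $\eta^2$, and $v=-y-y^{-1}$ in terms of an eigenvalue $y$. The kernel $e^{\eta v}$ then gives the Bessel integral for the Liouville wavefunction.

### *The B and C Series*

Let $M=2n+\epsilon$, with $\epsilon=1$ for $B_n$ and $\epsilon=0$ for $C_n$, and take $X=GL_M$. Write $J=J_M$ and $i'=M+1-i$. The centralizer $K$ of $J$ will act on the right throughout, with
$$F(ge^Y)=e^{\nu\operatorname{tr}JY}F(g)$$
for $Y$ in its Lie algebra.

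Let $G_m\subset GL_m$ be the group of matrices with $A_{ij}=0$ for $i-j$ odd. Define $Q_m\subset GL_M$ as in (11), with $d=M-m$, and put
$$R_m=\{p\in Q_m:A\in G_m\}\times K,\qquad0\le m<M.$$

To find a slice, note that $G_m$ is conjugate in $GL_m$ to the centralizer of $J_m$, so we may replace it by that centralizer. Identify $gK$ with $gJg^{-1}$. The matrices $g=\operatorname{diag}(a_1,\dots,a_n,1,\dots,1)$ then give an $n$-dimensional torus of antidiagonal involutions $J(a)$.

Suppose that $pJ(a)=J(a')p$. Then $p_{i'j'}$ is a nonzero multiple of $p_{ij}$. We also have $p_{m+1-i,m+1-j}=p_{ij}$ for $i,j\le m$. Combining these two reflections shows that $p_{i+d,j+d}$ is a nonzero multiple of $p_{ij}$ for $i,j\le m$. Raising the indices as before shows that $p$ is upper triangular, and the first reflection then makes it diagonal. If $a=a'$, we have in addition $p_{i+d,i+d}=p_{ii}$, so that $p=1$.

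The diagonal matrices $p$ thus act on $a$ as a subtorus of dimension $\lceil m/2\rceil$. Restricting $a$ to a complementary subtorus gives injectivity. The dimensions agree, because the group of matrices $p$ has dimension $\frac12M(M-1)+\lceil m/2\rceil$, while $\dim X/K=\frac12M(M-1)+n$. We therefore have a slice for every $m$.

Let $V_m$ be spanned by the basis vectors with $i\le m$ and $i\equiv m$ modulo 2. In (8), take $\Lambda=A|_{V_m}$, and let $b$ be the $V_m$ component of column $m+1$ of $p$. Once more $S_m^-=S_{m-1}^+$. The characters
$$\chi_m=\kappa_m\operatorname{tr}A|_{V_m}+\kappa'_m\operatorname{tr}A|_{V_{m-1}}+\sum_{i>m}p_{i,i+1}\tag{17}$$
match if $\kappa_{m-1}=\kappa'_m$ and $\kappa'_{m-1}=\kappa_m+1$, which leaves two free parameters. Steps [A1] and [A2] now apply, with $\sum_m\lceil m/2\rceil=n(n+\epsilon)$ interchanges in all.

At both ends we evaluate at $t=\operatorname{diag}(e^{q_i/2})$, where $q_{i'}=-q_i$. This differs from the matrix with $a_i=e^{q_i}$ by a diagonal element of $K$ on which the character is trivial. For odd $M$ we label the middle index by $0$. The generators $K_{ij}=E_{ij}+E_{i'j'}$ of $K$ act as $2\nu\delta_{ji'}$. Hence $E_{ii}=-E_{i'i'}=\partial_i$ for $i\le n$, and $E_{00}=\nu$.

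At $m=0$, use (15) for $GL_M$ and substitute $E_{ji}=K_{ji}-E_{j'i'}$. The constraint replaces each $E_{ij}$ with $i<j$ by $\delta_{j,i+1}t_i/t_j$. After the factor $\exp\sum_{i\le n}\rho_iq_i$ is extracted, $-\frac14(\Omega+\rho^2-\epsilon\nu^2)$ becomes
$$-\tfrac12\nabla^2+\sum_{i<n}e^{q_i-q_{i+1}}+\begin{cases}e^{q_n},&\epsilon=1,\\\frac12e^{2q_n}-\nu e^{q_n},&\epsilon=0.\end{cases}\tag{18}$$
These are the $B_n$ Hamiltonian and, for $\nu=0$, the $C_n$ Hamiltonian.

The other end is a reduction of the kind studied by Oblomkov and by Fehér and Pusztai [17]. We need it for complex parameters, so we give the calculation. After a constant left translation, the group acting on the left is the stabilizer of a covector $\xi^0\in V_+^*$ in $K=GL(V_+)\times GL(V_-)$, where $V_\pm$ are the eigenspaces of $J$. Write its character as $(\mu-k)\operatorname{tr}_+-\mu\operatorname{tr}_-$, and extend $F$ to $\tilde F(g,\xi)$ as before.

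The double cosets $KtK$ are dense, and the diagonal subgroup of $K$ commutes with $t$ and has an open orbit in $V_+^*$. So (7) again allows us to pass to the variables $e^{q_i}$.

Put $\theta_{ij}=\frac12(q_i-q_j)$. The left action at $t$ is generated by $\hat K_{ij}=t^{-1}K_{ij}t$, and
$$E_{ij}=\frac{e^{\theta_{ij}}K_{ij}-\hat K_{ij}}{2\sinh\theta_{ij}}\qquad(i\ne j).\tag{19}$$
Inserting this into $\Omega$ and moving each $K_{ij}$ to the right gives the standard radial formula
$$\Omega=\sum_iE_{ii}^2+\sum_{i<j}\coth\theta_{ij}\,(\partial_i-\partial_j)-\sum_{i\ne j}\frac{\hat K_{ij}\hat K_{ji}-2\cosh\theta_{ij}\,\hat K_{ij}K_{ji}+K_{ij}K_{ji}}{4\sinh^2\theta_{ij}},\tag{20}$$
where $\partial_{i'}=-\partial_i$ and $\partial_0=0$.

Use the basis $e_i+e_{i'}$ of $V_+$, together with $e_0$ when $M$ is odd, and write $D_j=\partial/\partial\xi_j$. For $1\le i,j\le n$ the left generators act on $\tilde F$ as
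$$\begin{gathered}\hat K_{ij}=\xi_iD_j-k\delta_{ij},\qquad\hat K_{ij'}=\xi_iD_j+(2\mu-k)\delta_{ij},\\\hat K_{i0}=\xi_iD_0,\qquad\hat K_{0i}=2\xi_0D_i,\qquad\hat K_{00}=2(\xi_0D_0+\mu-k).\end{gathered}\tag{21}$$
The left and right actions of the diagonal generators must agree. Hence $\tilde F=\xi_0^{\,l}(\xi_1\cdots\xi_n)^kf(q)$ with $l=k-\mu+\nu$, the first factor being absent for even $M$. In particular $\hat K_{ii'}=2\mu$, and the last sum in (20) equals
$$\sum_{i<j\le n,\,\pm}\frac{k(k+1)}{\sinh^2\frac12(q_i\pm q_j)}+\sum_{i\le n}\left(\frac{(\mu-\nu)^2+2\epsilon(2kl+k+l)}{2\sinh^2\frac12q_i}-\frac{(\mu+\nu)^2}{2\cosh^2\frac12q_i}\right).\tag{22}$$

The first two sums in (20) equal $2\Delta^{-2}\nabla\cdot\Delta^2\nabla+\epsilon\nu^2$, where
$$\Delta=\prod_{i<j\le n}(\cosh q_i-\cosh q_j)\prod_{i\le n}w(q_i),\qquad w(q)=\sinh^{\epsilon+1/2}\tfrac12q\;\cosh^{1/2}\tfrac12q.$$
The operator $w^{-2}\partial\,w^2\partial$ maps polynomials in $\cosh q$ to polynomials without raising the degree. The Vandermonde factor is therefore an eigenfunction of the sum of these operators over the particles. Fixing the constant from the asymptotics, we find
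$$\frac{2\nabla^2\Delta}{\Delta}=\rho^2+\sum_{i\le n}\left(\frac{\epsilon-\frac14}{2\sinh^2\frac12q_i}+\frac1{8\cosh^2\frac12q_i}\right).\tag{23}$$

When $f$ is multiplied by $\Delta$, the operator $-\frac14(\Omega+\rho^2-\epsilon\nu^2)$ consequently becomes $H_{BC}$, with
$$g_2=\mu+\nu,\qquad g_1=\begin{cases}2k+1-\mu+\nu,&\epsilon=1,\\\mu-\nu,&\epsilon=0.\end{cases}\tag{24}$$
In both cases the choice $(k,\mu,\nu)=(0,\frac12,0)$ gives the free Hamiltonian. For $B_n$, the Toda Hamiltonian (18) contains none of the parameters, while $k,g_1,g_2$ take all values.

### *The Higher Charges*

The same steps transform every Casimir operator, so we need only compare limits at the two ends. Harish-Chandra's theorem gives, for each symmetric polynomial $P$, a Casimir operator
$$z=P(E_{11}-\rho_1,E_{22}-\rho_2,\dots)+\sum_{i<j}E_{ij}u_{ij},\tag{25}$$
with the $u_{ij}$ in the enveloping algebra.

At either end, a factor $E_{ij}$ with $i<j$ standing on the left can be removed by the constraints. This leaves operators of lower order, multiplied by coefficients that vanish in the limit. At the Toda end the coefficient is $t_i/t_j$. At the other end it is $(e^{-q_{ij}}-1)^{-1}$ or one of the two coefficients in (19). The remaining generators are removed with coefficients that stay finite. By induction on the order, the last sum in (25) has zero limit. This is the usual asymptotic argument for radial parts [18].

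At both ends, the final similarity factor removes the shift by $\rho$ in the limit. The two limits are therefore equal. They are $P(\partial_1,\dots,\partial_n)$ for the $A$ series, and
$$P(\partial_1,\dots,\partial_n,\nu,-\partial_n,\dots,-\partial_1)$$
for the other two, with $\nu$ omitted for even $M$. These exhaust the Weyl-invariant polynomials. Since charges are fixed by their limits, the result is proved for the $A$, $B$ and $C$ series.

The Sutherland charges are pulled back from the last slice, and all the preceding steps are invertible. We may thus run the sequence backwards with general couplings and then forwards with the free ones. In this way (3) and (4) are themselves mapped to free models by finite products, and so is the boundary model (18) with $\nu\ne0$.

### *Short and Long Roots*

The short roots of $C_n$, $G_2$ and $F_4$ form the systems $D_n$, $A_2$ and $D_4$. We shall finish the proof by transforming the Toda model of the short roots into that of the full system.

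Normalize the long roots to $\beta^2=2$, and write $x^\lambda=e^{\lambda\cdot q}$, $\partial_\beta=\beta\cdot\nabla$ and $L=-H$. Let $b$ and $c$ be the adjacent long and short simple roots, so that $b\cdot c=-1$. The $F_4$ diagram is $a-b\Rightarrow c-d$, with $a\cdot b=-1$, $c^2=d^2=1$ and $c\cdot d=-\frac12$.

The short-root potential contains $y_1=x^c$, $y_2=x^{b+c}$ and, for $F_4$, $y_3=x^{a+b+c}$. The reflections in the long simple roots permute these terms and fix the others. We use three kinds of step.

**[W1]** Take the elementary symmetric functions $e_1,e_2,e_3$ of the $y_i$ as variables, and rename them $x^c$, $x^{b+2c}$, $x^{a+2b+3c}$. Exponentials orthogonal to the long simple roots are left unchanged. For $D_n$, this is the passage to $\cosh q_n$.

With $\vartheta_j=e_j\partial_{e_j}$, the chain rule gives
$$\sum_i(y_i\partial_{y_i})^2=\sum_{i,j}\min(i,j)\,\vartheta_i\vartheta_j-2e_2\partial_{e_1}^2-6e_3\partial_{e_1}\partial_{e_2}-2e_1e_3\partial_{e_2}^2,\tag{26}$$
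where $e_3$ is dropped if there are only two $y_i$. The first sum on the right reproduces $\nabla^2$ in the renamed variables, together with the unaffected part of the Laplacian. Now $\vartheta_1=-\partial_b$, and for $F_4$ also $\vartheta_2=-\partial_a$. So the short-root operator becomes
$$L_0=\tfrac12\nabla^2-\sum_{\beta\ \rm long}x^\beta\partial_\beta(\partial_\beta+1)-\sum_{\alpha\ \rm short}x^\alpha-3x^{a+b}\partial_a\partial_b.\tag{27}$$
The sums are over simple roots, and the last term occurs only for $F_4$.

**[W2]** For a long root $\beta$, send $O$ to $\Gamma(\partial_\beta)^{-1}O\,\Gamma(\partial_\beta)$. This fixes $\nabla$ and gives
$$x^\lambda\mapsto\partial_\beta x^\lambda,\quad x^\lambda,\quad x^\lambda\partial_\beta^{-1},\quad x^\lambda[\partial_\beta(\partial_\beta+1)]^{-1}\qquad\text{for}\quad\beta\cdot\lambda=-1,\ 0,\ 1,\ 2.\tag{28}$$
This step contains exactly one interchange. To see this, choose monomial variables of which one, $u$, has $\beta\cdot\lambda=-1$, while the rest have $\beta\cdot\lambda=0$. With $v=1/u$, (28) reads $u\mapsto v\partial_vv^{-1}$, $\partial_u\mapsto-v$.

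**[W3]** Say that a simple root $\alpha$ is *dressed* by a long root $\xi_\alpha$ if $\xi_\alpha\cdot\alpha=-1$ and its term in $L$ is $-\partial_{\xi_\alpha}x^\alpha$. Put $n_\alpha=2/\alpha^2$ and $\phi=\sum n_\alpha x^\alpha$, summed over the dressed roots. Send $O$ to $e^\phi Oe^{-\phi}$.

For each dressed root, $\frac12\nabla^2$ acquires the terms $-n_\alpha x^\alpha\partial_\alpha-x^\alpha+n_\alpha x^{2\alpha}$. The dressed term becomes $-x^\alpha\partial_{\xi_\alpha}+x^\alpha-n_\alpha x^{2\alpha}$. The net effect is to reflect the dressing:
$$-\partial_{\xi_\alpha}x^\alpha\ \longrightarrow\ -x^\alpha\partial_{\xi_\alpha+n_\alpha\alpha}.\tag{29}$$
Each pair of dressed roots also contributes a term $N_{\alpha\gamma}x^{\alpha+\gamma}$, with
$$N_{\alpha\gamma}=n_\alpha n_\gamma\,\alpha\cdot\gamma+n_\gamma\,\xi_\alpha\cdot\gamma+n_\alpha\,\xi_\gamma\cdot\alpha.\tag{30}$$

We first apply [W2] for the long simple roots. This removes the quadratic factors in (27) and dresses the neighbouring roots. We then alternate [W3] with [W2], using the reflected roots from (29). Each reflected root has product $+1$ with its $\alpha$, so [W2] strips it off, while dressing every simple root with which its product is $-1$.

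For $C_n$, let $\beta_1,\dots,\beta_n=b$ be the positive long roots and $c_i=\frac12(\beta_i-\beta_{i+1})$ the short simple roots. The step for $\beta_i$ dresses only $c_{i-1}$, and (29) turns this dressing into $\beta_{i-1}$. The step for $\beta_1$ dresses nothing, and we are left with the $C_n$ Toda operator. This sequence is a factorized form of the $C_n$–$D_n$ kernel of Gerasimov, Lebedev and Oblezin [6]. A similar alternation of Fourier transforms and exponentials occurs in work of Jacquet [19].

For $G_2$ we have $c^2=\frac23$. The step for $b$ dresses $c$, and the reflected root is $b+3c$. The step for $b+3c$ dresses $b$, and the reflected root is $2b+3c$. The step for $2b+3c$ dresses nothing, so three interchanges give the $G_2$ operator.

For $F_4$, several roots are dressed at once and the terms (30) must be followed. Write a root as the string $r_1r_2r_3r_4$ of its coefficients. Its products with $a,b,c,d$ are
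$$2r_1-r_2,\qquad-r_1+2r_2-r_3,\qquad-r_2+r_3-\tfrac12r_4,\qquad-\tfrac12r_3+r_4.$$
Row $j$ below gives the set $B_j$ of roots used in [W2], the resulting dressings and extra term in $L$, and the coefficients produced by the next [W3].

| $B_j$ | $\xi_a$ | $\xi_b$ | $\xi_c$ | $\xi_d$ | Extra term | Coefficients (30) |
|---|---|---|---|---|---|---|
| 1000, 0100 | 0100 | 1000 | 0100 | – | $-3x^{a+b}$ | $N_{ab}=3,\ N_{ac}=-3,\ N_{bc}=0$ |
| 1100, 0120 | 0120 | – | 1100 | 0120 | $-3x^{a+c}$ | $N_{ac}=3,\ N_{ad}=-3,\ N_{cd}=0$ |
| 1120, 0122 | 0122 | 1120 | – | 1120 | $-3x^{a+d}$ | $N_{ad}=3,\ N_{bd}=-3,\ N_{ab}=0$ |
| 1220, 1122 | – | 1122 | – | 1220 | $-3x^{b+d}$ | $N_{bd}=3$ |
| 1222 | – | – | 1222 | – | – | – |
| 1242 | – | 1242 | – | – | – | – |
| 1342 | 1342 | – | – | – | – | – |
| 2342 | – | – | – | – | – | – |

Each [W3] cancels the extra term already present. The exponent of any new extra term is orthogonal to both roots of the next row, so that term passes through [W2] unchanged. After all twelve positive long roots have been used, we have the $F_4$ Toda operator. If $c$ and $d$ are deleted, the steps for $a$, $b$ and $a+b$ reproduce the $A_2$ sequence of [1,2], read backwards and up to conventions.

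All three steps preserve limits. Step [W2] does so by (28), while [W1] and [W3] change $x^\lambda$ and $\nabla$ only by higher terms. If $f$ is invariant under the full Weyl group, the short-root charge $I_f$ is symmetric in the $y_i$, because it is fixed by its limit. It can therefore be written in the variables of [W1], and it is carried to the charge $I_f$ of the full system.

For $D_n$, we follow this sequence by the $C_n$ transformation. For $G_2$ and $F_4$, we run it backwards and continue with the $A_2$ or $D_4$ transformation. In the last case $y_2,y_3=e^{q_3\mp q_4}$ in the usual $D_4$ coordinates, so the $e_j$ are rational in $e^{q_1},e^{q_2},e^{q_3},\cosh q_4$, as required. The numbers of interchanges are $n+n^2$, $3+3$ and $12+20$. This completes the proof of (5).

### *Wavefunctions*

Point and similarity transformations act directly on wavefunctions. An interchange acts by a Laplace integral over any contour on which the boundary terms vanish. Convergent integrals are already available for the classical algebras [5,6], so we shall work out only the $G_2$ and $F_4$ cases.

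We realize [W2] by
$$\Gamma(\partial_\beta)\varphi(q)=\int_0^\infty\frac{ds}s\,e^{-s}\varphi(q+\beta\ln s).$$
Let $\Gamma_j$ be the product of these operators over the $j$th set of roots, $j=1,\dots,N$. Let $\phi_j$ be the exponent in the following [W3], and $\mathcal P$ the substitution in [W1]. On test functions, integration by parts shows that $\mathcal P\Gamma_1$ and each $e^{-\phi_j}\Gamma_{j+1}$ intertwine successive operators $L$.

The first and last of these operators are symmetric. The transposed steps therefore take a solution $\Psi_{\rm s}$ of the short-root Schrödinger equation to a solution of the full equation with the same energy:
$$\Psi=\Gamma_N^{\,t}e^{-\phi_{N-1}}\cdots\Gamma_2^{\,t}e^{-\phi_1}\Psi_1,\qquad\Psi_1(q)=\int dq'\exp\left(-\frac{e_1(q')}{x^c}-\frac{e_2(q')}{x^{b+2c}}\right)\Psi_{\rm s}(q').\tag{31}$$
Here $q'-q$ runs over the span of the long simple roots, and the second term in the exponent is present only for $F_4$.

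This is valid whenever $\Psi_{\rm s}$ grows at most exponentially. The first integral is damped in all directions by $e_1(q')$. In each later single integral, the exponent contains negative multiples of $s$ and $1/s$. In each double integral it contains negative multiples of $s_1$, $s_2$, $1/s_1$ and $s_1/s_2$, for a suitable numbering. All the weights thus decay doubly exponentially in $\ln s$. Exponential growth is preserved at each stage, and each transposition is justified. The kernels are positive, so positive solutions go to positive solutions.

For $G_2$, put $X=x^b$ and $Y=x^c$, and regard the $A_2$ solution as a function of $y_1,y_2$. Then (31) reads
$$\Psi_{G_2}=\int_{s,t,u>0}\frac{ds\,dt\,du}{stu}\,\exp\left(-s-t-u-\frac Xu-\frac{Xt}{su}-\frac{3Y}t\right)\Psi_{A_2}\!\left(\frac{Ys}t,\frac{XY}{su}\right).\tag{32}$$
For $F_4$, (31) is a twelvefold integral of a $D_4$ wavefunction.

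### *Conclusions and Open Problems*

The factorization found for Liouville and $W_3$ gravity in [1,2] extends to arbitrary rank, and the $A$ series answers the question left in [4]. The Sutherland couplings enter only through the exponents of the similarity factors. In types $A$ and $BC$, the Toda, Sutherland and free models are thus all equivalent in Anderson's sense.

We have not obtained the $E$ series. It has no roots of a second length, and we know of no chain of subgroups for it like the $R_m$. For $A_n$, $C_n$ and $G_2$ the number of interchanges equals the number of positive roots, but we have not shown that this is minimal. Equation (5) is an identity between operators, and, as in [1], the transformation is not claimed to be unitary. Whether a finite factorization survives the inclusion of the oscillator modes remains open.
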